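# Nonradiative solutions of the energy-critical wave equation: asymptotics and unique continuation without symmetry, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duyckaerts, Kenig and Merle determined the behaviour at spatial infinity of radial nonradiative solutions of the focusing energy-critical wave equation in odd dimensions. For solutions that do not radiate in $\{|x|>|t|\}$, we remove both the symmetry and the parity assumptions. In every dimension $N\ge3$, each nonzero such solution is asymptotic in the energy norm to a nonzero homogeneous free wave. Two such solutions coincide if their data agree to infinite order at infinity. We also treat radial weakly nonradiative solutions in the remaining even dimensions $N\ge8$.

## 1. Introduction

Let $N\ge3$, $p=\frac{N+2}{N-2}$ and $f(u)=|u|^{p-1}u$. We consider
$$\Box u:=\partial_t^2u-\Delta u=f(u),$$
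with ground state $W=(1+\frac{|x|^2}{N(N-2)})^{1-N/2}$. Put
$$\Omega_R=\{|x|>R+|t|\},\qquad \mathcal N_R(u,t)=\|\nabla_{t,x}u(t)\|_{L^2(|x|>R)}.$$

Following [1, §2], a *solution on* $\Omega_{R_0}$ is the restriction of a real solution of $\Box u=\mathbf 1_{\Omega_{R_0}}f(u)$. We require that $(u,\partial_tu)\in C(\mathbb R;\dot H^1\times L^2)$ and that $u$ lies, locally in time, in the usual Strichartz spaces $S$ and $B$ recalled in §2. The solution is *$R_0$-nonradiative* if $\mathcal N_{R_0+|t|}(u,t)\to0$ as $t\to\pm\infty$. When $R_0=0$ we simply say *nonradiative*.

### Previous results

**Radial solutions.** For $N=3,4$, radial nonradiative solutions are stationary [2, 3]. For odd $N\ge5$, Duyckaerts, Kenig and Merle [1] proved that a radial $R_0$-nonradiative solution either vanishes for large $r$ or has a homogeneous leading term at infinity. If that term is a multiple of $r^{2-N}$, the solution is stationary for large $r$.

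Collot, Duyckaerts, Kenig and Merle [4] classified these solutions near infinity for $N$ odd and for $N=4,6$. They left the power nonlinearity open in even dimensions $N\ge8$. The linearized equation in those dimensions is studied in [5].

**Nonradial solutions.**

- For $N=3$, Li, Shen, Wang and Wei [6] proved upper bounds for $R_0$-nonradiative solutions, including $\int_{|x|>R}|\partial_ru(0)|^2\lesssim R^{-1}$ and $\int_{|x|>R}|u(0)|^6\lesssim R^{-2}$.
- For $N=3,5$ and $R_0>0$, Côte and Laurent [7] proved that the small $R_0$-nonradiative solutions form a manifold.
- For $3\le N\le5$, Lei, Ren and Yang [8] showed that a nonzero global solution with compactly supported data radiates in the larger region $\{|x|>|t|-\varepsilon\}$, for every $\varepsilon>0$. They also considered a soliton background for $N=3,4$.

### New results

Let $\Lambda_N=\{\lambda\in\frac N2+\mathbb Z:\lambda>0\}$, and for $\lambda\in\Lambda_N$ let
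$$\lambda'=\min(p\lambda,\lambda+1).$$
There is one exception. If $p\lambda=\lambda+1$, which forces $N\equiv2\pmod4$, then $\lambda'$ denotes any number in $(\lambda,\lambda+1)$.

**Theorem 1 (asymptotics without symmetry).** *Let $N\ge3$, and let $u$ be a nonradiative solution that is not identically zero on $\Omega_0$. There are $\lambda\in\Lambda_N$ and a nonzero solution $\Phi$ of $\Box\Phi=0$ on $\Omega_0$, homogeneous of degree $1-\frac N2-\lambda$, such that*
$$\mathcal N_R(u-\Phi,t)\le CR^{-\lambda'}\qquad\text{for }R\ge1+2|t|.\tag{1.1}$$
*In particular, $R^\lambda\mathcal N_R(u,t)$ has a finite positive limit as $R\to\infty$, and this limit is independent of $t$.*

**Theorem 2 (unique continuation from infinity).** *Let $N\ge3$, and let $u,\tilde u$ be nonradiative solutions. If $\mathcal N_R(u-\tilde u,0)=O(R^{-k})$ for every $k$, then $u=\tilde u$ on $\Omega_0$.*

Thus a nonradiative solution with rapidly decaying data is zero. One whose data agree to infinite order with those of a travelling wave is that travelling wave.

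**Theorem 3 (radial solutions, any $R_0$).** *Let $N\ge4$ and $R_0\ge0$. Let $u$ be a radial $R_0$-nonradiative solution that is not identically zero on $\Omega_{R_0}$. Then (1.1) holds for $R\ge1+2R_0+2|t|$, with*
$$\lambda\in\Lambda_N,\qquad \lambda\le\tfrac{N-2}2,\qquad \Phi=r^{1-\frac N2-\lambda}P(t/r),$$
*where $P$ is a nonzero polynomial of degree $\frac{N-2}2-\lambda$. If $\lambda=\frac{N-2}2$, then $u$ is a rescaling of $\pm W$ on all of $\Omega_{R_0}$.*

For odd $N$, the exponents in (1.1) are exactly those of [1, Theorem 2], with $\lambda=k_0-\frac12$. To my knowledge, Theorems 1 and 2 are new in every dimension, and Theorem 3 is new for even $N\ge8$.

The restriction to $R_0=0$ in Theorem 1 is natural. The description in [6, §2] shows that, for $R_0>0$, even nonradial $R_0$-nonradiative free waves can have arbitrarily slowly decaying energy. We do not prove the rigidity conjecture that every nonradiative solution is a travelling wave.

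### Method

In place of channel of energy estimates, we construct explicit Green operators on $\Omega_0$ that emit no radiation. We bound them uniformly with weights $(|x|^2-t^2)^{a/2}$. This is a Lorentzian counterpart of the Carleman inequality of Jerison and Kenig [9]. Related weights were used in $L^2$ by Alexakis and Shao [10]. Combining analytic interpolation with fractional integration goes back to Strichartz [11].

In even dimensions there is an infinite-dimensional space of resonances, which we exclude by a positivity argument. That the focusing sign excludes the radial resonance in low dimensions was observed in [4].

## 2. Coordinates and a first bound

Set
$$m=\tfrac{N-1}2,\quad n=N+1,\quad q=\tfrac{2n}{n-2},\quad q'=\tfrac{2n}{n+2},\quad q_*=\tfrac{2n}{N-2},\quad \beta=\tfrac2q=\tfrac m{m+1}.$$
Let $b=\frac12$ if $N\ge4$ and $b=\frac14$ if $N=3$. Fix $\beta_0$ with $b<\beta_0<\beta$.

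Parametrize de Sitter space $\mathbb D=\{|x|^2-t^2=1\}$ by $\theta=(\sinh y,\omega\cosh y)$, with $\omega\in S^{N-1}$. Its Lorentz invariant measure is $\cosh^{2m}y\,dy\,d\omega$. Points of $\Omega_0$ are written $e^s\theta$.

Given a solution $u$ on $\Omega_{R_0}$, define on $\mathbb R\times\mathbb D$
$$w=e^{ms}u,\qquad g=e^{(m+2)s}\Box u=Vw,\qquad V=\mathbf 1_{\Omega_{R_0}}|e^{-s/2}w|^{p-1}\ge0.$$
We use the norms
$$\|w\|_{X_a}=\|e^{as}w\|_{L^q},\qquad \|g\|_{X_a'}=\|e^{as}g\|_{L^{q'}}.$$
For $i\in\mathbb Z$, let $\|w\|_i$ and $\|g\|_i'$ be the $L^q$ and $L^{q'}$ norms on $\{i<s<i+1\}$. A change of variables gives
$$\|w\|_{X_a}=\|(|x|^2-t^2)^{a/2}u\|_{L^q(\Omega_0)},\qquad \|V\|_{L^{n/2}}=\|u\|_{L^{q_*}(\Omega_{R_0})}^{p-1}.$$
Multiplication by an element of $L^{n/2}$ maps $X_a$ to $X_a'$.

Let $Y$ range over a real orthonormal basis of spherical harmonics. The *mode* of $w$ along $Y$ is
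$$w_Y=\cosh^my\int wY\,d\omega=r^m\int uY\,d\omega.$$
If $Y$ has degree $l$, put $\nu=l+m-1$. Then
$$-(\partial_s^2+H)w_Y=g_Y,\qquad H=-\partial_y^2-\nu(\nu+1)\operatorname{sech}^2y.\tag{2.1}$$
The modes identify $L^2(\mathbb D)$ with an orthogonal sum of copies of $L^2(\mathbb R,dy)$.

**Lemma 2.1.** *Let $u$ be $R_0$-nonradiative, with $R_0=0$ if $N=3$. Then $u$ has bounded energy norm, $V\in L^{n/2}$, $w\in X_{-b}$ and $g\in X'_{-b}$.*

*Proof.* **Global bounds.** Let $S=L^{q_*}_{t,x}$, $B=L^q_t\dot B^{1/2}_{q,2}$ and $B'=L^{q'}_t\dot B^{1/2}_{q',2}$. On any time interval containing $t_0$,
$$\|\nabla_{t,x}u\|_{L^\infty L^2}+\|u\|_{S\cap B}\lesssim\|\nabla_{t,x}u(t_0)\|_2+\|\Box u\|_{B'},\qquad \|\mathbf 1_{\Omega_{R_0}}f(u)\|_{B'}\lesssim\|u\|_S^{p-1}\|u\|_B.$$
These estimates are in [1, §2] and need no symmetry.

For large $T$, the data at time $T$ on $\{|x|>R_0+T\}$ have an extension of small energy norm. Solve the linear equation with these data and the source $\mathbf 1_{\Omega_{R_0}}f(u)$. By finite speed of propagation, the result equals $u$ on $\Omega_{R_0}\cap\{t\ge T\}$. A continuity argument therefore bounds it in $S\cap B$ on $[T,\infty)$. The same argument applies for negative times. Hence $\Box u\in B'$ and $u\in S\cap B$ globally, and the energy norm is bounded.

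**We have $u\in L^q\dot B^b_{q,2}$.** Only $N=3$ remains. We use radiation fields, as recalled in [6, §3]. The outgoing field $G_+(\rho,\omega)$, where $\rho=r-t$, identifies finite energy free waves with $L^2(\mathbb R\times S^2)$. The incoming field is $-G_+(-\rho,-\omega)$. Since time translations translate $G_+$, data in $\dot H^{3/4}\times\dot H^{-1/4}$ correspond to $G_+\in\dot H^{-1/4}(\mathbb R;L^2(S^2))$. So the operator $\Pi$ that multiplies $G_+$ by $\mathbf 1_{\rho>0}$ is bounded at both regularities. Define
$$TF=\int_{-\infty}^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}F(\tau)\,d\tau-\Pi\int_{\mathbb R}\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}F(\tau)\,d\tau .$$
For $F\in L^1L^2$, this is the unique finite energy solution with source $F$ whose energy in $\Omega_0$ vanishes as $t\to\pm\infty$. The Strichartz estimates [12] give
$$T:L^1L^2\to L^5L^{10},\qquad T:L^{8/7}L^{8/5}\to L^{8/3}L^8\cap L^4\dot B^{1/4}_{4,2}.$$
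They also give $u\in L^5L^{10}$. Thus $u=T(Mu)$ with $M=\mathbf 1_{\Omega_0}u^4\in L^2_{t,x}\cap L^{5/4}L^{5/2}$.

Write $M=M_0+M_1$, with $M_0$ bounded and compactly supported and $M_1$ small in both norms. The series $u=\sum_j(TM_1)^jT(M_0u)$ converges in $L^5L^{10}\cap L^{8/3}L^8$. Hence $Mu\in L^{8/7}L^{8/5}$ and $u\in L^4\dot B^{1/4}_{4,2}$.

**A Hardy inequality.** Fix $t$ and let $O_j=\{x:0<|x|^2-t^2<4^j\}$. A ball of radius $2^k$ meets $O_j$ in a set of measure at most
$$C\int_{0<r^2-t^2<4^j}\min(r,2^k)^{N-1}dr\lesssim 2^{kN}4^{j-k}.$$
Let $u_k$ be the Littlewood–Paley piece of $u(t)$ at frequency $2^{-k}$. Then $|u_k|^q\lesssim|\varphi_k|*|u_k|^q$, where $\varphi_k$ is an $L^1$-normalized Schwartz kernel at scale $2^k$. Consequently
$$2^{-jb}\|u(t)\|_{L^q(O_j)}\lesssim\sum_k2^{-b(j-k)}\min(1,2^{\beta(j-k)})\,2^{-kb}\|u_k\|_q .$$
Since $0<b<\beta$, Young's inequality in $\ell^q$ and integration in $t$ give $\|w\|_{X_{-b}}\lesssim\|u\|_{L^q\dot B^b_{q,2}}$. Finally, $g=Vw\in X'_{-b}$. ∎

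## 3. A dispersive estimate on de Sitter space

Let $P_\nu,Q_\nu$ be the Legendre functions. We use their standard properties from [13, Ch. III]. Put
$$\mu=\frac{c+\sinh y\sinh y'}{\cosh y\cosh y'},\qquad\text{so that}\qquad\mu\mp1=\frac{c\mp\cosh(y\mp y')}{\cosh y\cosh y'}.\tag{3.1}$$
For $c=\cosh\zeta$ one has $\mu_\zeta^2-\mu_y^2=(\mu^2-1)\operatorname{sech}^2y$ and $\mu_{\zeta\zeta}-\mu_{yy}=2\mu\operatorname{sech}^2y$. By Legendre's equation,
$$(\partial_\zeta^2+H)P_\nu(\mu)=(\partial_\zeta^2+H)Q_\nu(\mu)=0,\tag{3.2}$$
where $H$ may act in either $y$ or $y'$.

Let $\theta\cdot\theta'=x\cdot x'-tt'$ be the Minkowski product. For $\operatorname{Im}c>0$, let $K_z(c)$ be the operator on $\mathbb D$ with kernel $(c-\theta\cdot\theta')^{-z}$. Set
$$\mathcal Q(c)=c_N^{-1}K_m(c),\qquad c_N=2^m|S^{N-2}|.$$
We have $c-\theta\cdot\theta'=\cosh y\cosh y'\,(\mu-\omega\cdot\omega')$. The Funk–Hecke and Rodrigues formulas give
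$$\int\frac{Y(\omega')\,d\omega'}{(\mu-\omega\cdot\omega')^m}=Y(\omega)\frac{|S^{N-2}|}{2^l}\int_{-1}^1\frac{(1-x^2)^\nu\,dx}{(\mu-x)^{\nu+1}}=c_NQ_\nu(\mu)Y(\omega).$$
So $\mathcal Q(c)$ acts on each mode by the kernel $Q_\nu(\mu)$.

**Proposition 3.1.** *For $\operatorname{Re}\zeta>0$ and $0<\operatorname{Im}\zeta<\pi$,*
$$\|\partial_\zeta\mathcal Q(\cosh\zeta)\|_{L^2\to L^2}\lesssim\langle\zeta\rangle,\qquad \|\mathcal Q(\cosh\zeta)\|_{L^{q'}\to L^q}\lesssim\Big(\frac{\langle\zeta\rangle}{|\sinh\zeta|}\Big)^\beta .$$

*Proof.* **Step 1: a spectral formula.** Let
$$U(\zeta)=\partial_\zeta\mathcal Q(\cosh\zeta)=-mc_N^{-1}\sinh\zeta\,K_{m+1}(\cosh\zeta),$$
and fix a mode. In the upper half-plane, $|Q_\nu'(\mu)|\le C_\nu|\mu^2-1|^{-1}$. By (3.1), the kernel of $U$ is bounded by
$$C_\nu|\sinh\zeta|\big(|c-\cosh(y-y')|^{-1}+|c+\cosh(y+y')|^{-1}\big).$$
By Schur's test, $U$ is a holomorphic family of bounded operators on $L^2(dy)$. It extends weakly continuously to the segment $\zeta=i\phi$, $0<\phi<\pi$, and is uniformly bounded there. On the line $\operatorname{Im}\zeta=\pi/2$ its norm is $O_\nu(\langle\zeta\rangle)$.

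For $-1<\mu<1$,
$$Q_\nu'(\mu+i0)=\frac1{2(1-\mu)}+\frac{e^{-i\pi\nu}}{2(1+\mu)}+O_\nu\big((1-\mu^2)^{-1/2}\big).$$
So the kernel of $U(i\phi)$ is
$$\frac{i\sin\phi}2\Big(\frac1{\cosh(y-y')-\cos\phi}+\frac{e^{-i\pi\nu}}{\cosh(y+y')+\cos\phi}\Big),$$
plus a bounded term that tends to zero almost everywhere as $\phi\to0$ or $\pi$. Let $J$ be the reflection $y\mapsto-y$. Then, weakly,
$$U(i\phi)\to i\pi\quad(\phi\to0),\qquad U(i\phi)\to i\pi e^{-i\pi\nu}J\quad(\phi\to\pi).$$

By (3.2), $U''=-UH$ on the domain of $H$. On bounded spectral subspaces of $H$ this is a linear ODE with a bounded coefficient. On an eigenspace $H=-k^2$ with $k>0$, the polynomial growth bound excludes the solution $e^{k\zeta}$, so
$$U(\zeta)=i\pi e^{-k\zeta}.\tag{3.3}$$
On the subspace $H\ge0$, the two boundary values determine the solution. With $D=\sqrt H$ and $\phi=-i\zeta$,
$$U(\zeta)=i\pi\,\frac{\sinh((\pi-\phi)D)+e^{-i\pi\nu}J\sinh(\phi D)}{\sinh(\pi D)}.\tag{3.4}$$

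Thus $U$ is a joint spectral multiplier of $H$ and $J$. Uniformly in $\nu$, the multiplier of $U(\zeta+\rho)$, as a function of $\rho\ge0$, has one of two forms:

- For $H<0$ or $H\ge1$, it is a sum of at most two terms $Ce^{-k\rho}$, with $|C|\lesssim1$ and $\operatorname{Re}k\ge0$.
- For $0\le H<1$, it is $O(\langle\zeta\rangle+\rho)$ and its derivative is $O(1)$.

Taking $\rho=0$ proves the first estimate.

**Step 2: the line $\operatorname{Re}z=m+1$.** Let $0<\epsilon=\operatorname{Re}\alpha<\frac12$. Euler's beta integral along the path $\rho\mapsto\cosh(\zeta+\rho)$ gives
$$K_{m+1-\alpha}(\cosh\zeta)=-\frac{c_N\Gamma(m)}{\Gamma(m+1-\alpha)\Gamma(\alpha)}\int_0^\infty\rho^{\alpha-1}L(\rho)U(\zeta+\rho)\,d\rho,$$
where
$$L(\rho)=\Big(\frac{\cosh(\zeta+\rho)-\cosh\zeta}\rho\Big)^{\alpha-1}=\Big(\frac{2\sinh(\rho/2)}\rho\sinh(\zeta+\rho/2)\Big)^{\alpha-1}.$$

For $\operatorname{Re}k\ge0$ and $x>0$,
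$$\Big|\frac1{\Gamma(\alpha)}\int_0^x\rho^{\alpha-1}e^{-k\rho}d\rho\Big|\le Ce^{C|\alpha|}x^\epsilon .$$
To see this, write $e^{-k\rho}=1+O(|k|\rho)$ where $\rho<1/|k|$, and integrate by parts on the rest. Integrating by parts against this primitive, and using Step 1 (with $k=0$ in the second case), we get
$$\|K_{m+1-\alpha}(\cosh\zeta)\|_{L^2\to L^2}\le Ce^{C|\alpha|}\langle\zeta\rangle\int_0^\infty\rho^\epsilon(1+\rho)(|L|+|L'|)\,d\rho .$$

Now let $\epsilon\to0$ and put $\delta=|\sinh\zeta|$. Since $|\sinh(\zeta+\rho/2)|\gtrsim\delta+\rho$, for $\epsilon=0$ we have
$$|L|+|L'|\le Ce^{C|\alpha|}(1+\rho)e^{-\rho/2}\big((\delta+\rho)^{-1}+(\delta+\rho)^{-2}\big).$$
Hence $\|K_z(\cosh\zeta)\|_{L^2\to L^2}\le Ce^{C|z|}\langle\zeta\rangle/\delta$ on $\operatorname{Re}z=m+1$.

**Step 3: interpolation.** On $\operatorname{Re}z=0$ the kernel of $K_z$ is bounded by $e^{\pi|z|}$. Stein's interpolation theorem at $z=m=\beta(m+1)$ gives the second estimate. ∎

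By the proposition, the weak limit $\mathcal Q(c+i0)$ exists for real $c\ne\pm1$. Define
$$\mathcal D(c)=-\tfrac2\pi\operatorname{Im}\mathcal Q(c+i0),$$
taking the imaginary part of the kernel. This operator commutes with the Lorentz group. As an operator from $L^{q'}$ to $L^q$, it satisfies
$$\|\mathcal D(\cos\phi)\|\lesssim|\sin\phi|^{-\beta},\qquad \|\mathcal D(\pm\cosh\rho)\|\lesssim(\langle\rho\rangle/|\sinh\rho|)^\beta.\tag{3.5}$$
The singularities of $Q_\nu$ are logarithmic, so the mode kernels converge in $L^1_{\rm loc}$. The mode kernel of $\mathcal D(c)$ is therefore
$$D_\nu(\mu)=\begin{cases}0,&\mu>1,\\ P_\nu(\mu),&|\mu|<1,\\ -\frac2\pi\sin(\pi\nu)Q_\nu(-\mu),&\mu<-1.\end{cases}$$
For $x>1$ one has $P_\nu(-x\pm i0)=e^{\pm i\pi\nu}P_\nu(x)-\frac2\pi\sin(\pi\nu)Q_\nu(x)$. So for $\mu<1$ and $\kappa\in\nu+\mathbb Z$,
$$e^{i\pi\kappa}P_\nu(\mu-i0)-e^{-i\pi\kappa}P_\nu(\mu+i0)=2i\sin(\pi\kappa)D_\nu(\mu).\tag{3.6}$$

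## 4. The Green operators

Let $\Sigma=\{\kappa\in m+\mathbb Z:\kappa>-1\}$. Its least element is $0$ for odd $N$ and $-\frac12$ for even $N$.

**Lemma 4.1.** *For $k\in\Sigma$ with $k\le\nu$, there is a real polynomial $p_k$ of degree $\nu-k$ such that*
$$\phi_k=r^{-k}p_k(t/r)=e^{-ks}e_k(y),\qquad e_k(y)=\operatorname{sech}^ky\;p_k(\tanh y),$$
*solves $(\partial_s^2+H)\phi_k=0$. These polynomials can be chosen so that, for $c=\cosh\zeta$, $|\operatorname{Im}\zeta|<\pi$ and $\operatorname{Re}\zeta\to+\infty$,*
$$P_\nu(\mu)=\sum_{k\in\Sigma,\,k\le\nu}e^{k\zeta}e_k(y)e_k(y')+O(e^{-\operatorname{Re}\zeta}),\tag{4.1}$$
*locally uniformly in $y,y'$.*

*Proof.* At infinity, $P_\nu(\mu)=\sum_{k\in\Sigma,\,k\le\nu}\gamma_k(\mu-1)^k+O(|\mu|^{-1})$ with $\gamma_\nu>0$. Legendre's equation gives
$$(\nu-k)(\nu+k+1)\gamma_k=2(k+1)^2\gamma_{k+1},$$
so all these $\gamma_k$ are positive.

Put $x=\tanh y$, $x'=\tanh y'$ and $h=e^\zeta\operatorname{sech}y\operatorname{sech}y'$. Then
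$$\mu-1=\frac h2\Big(1+\frac{2(xx'-1)}h+\frac{(1-x^2)(1-x'^2)}{h^2}\Big).$$
Expanding gives $P_\nu(\mu)=\sum h^ka_k(x,x')+O(|h|^{-1})$. Here $a_k$ is a real symmetric polynomial with $a_k(1,1)=2^{-k}\gamma_k>0$. By (3.2), for each $x'$ the function $r^{-k}a_k(t/r,x')$ solves
$$v_{tt}-v_{rr}+\nu(\nu+1)r^{-2}v=0.\tag{4.2}$$

If a solution of (4.2) is a polynomial in $t$, its top coefficient is a combination of $r^{-\nu}$ and $r^{\nu+1}$. If it is also nonzero and homogeneous of degree $-k<1$, its degree in $t$ must therefore be $\nu-k$. So these solutions form a space of dimension at most one. Symmetry and $a_k(1,1)>0$ now give $a_k(x,x')=p_k(x)p_k(x')$ with $p_k$ real. ∎

For $\kappa\in\Sigma$ and $\sigma\ne0$, define
$$\begin{aligned}2E_\kappa(\sigma)={}&\mathbf 1_{\sigma<0}\,\mathcal D(\cosh\sigma)+\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{-\kappa(\sigma+i\phi)}}{1-e^{-(\sigma+i\phi)}}\mathcal D(\cos\phi)\,d\phi\\&-\frac{\sin\pi\kappa}\pi\int_0^\infty\frac{e^{-\kappa(\sigma+\rho)}}{1+e^{-(\sigma+\rho)}}\mathcal D(-\cosh\rho)\,d\rho .\end{aligned}\tag{4.3}$$
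Put $(E_\kappa g)(s)=\int E_\kappa(s-s')g(s')\,ds'$. This operator commutes with translations in $s$ and with the Lorentz group. Let
$$I_\kappa=\big(\max(\kappa-1,-\beta_0),\,\kappa\big).$$

**Proposition 4.2.**

*(a) For $a\in\overline{I_\kappa}$,*
$$\|E_\kappa(\sigma)\|_{L^{q'}\to L^q}\le C_N(1+|\sigma|^{-\beta})e^{-a\sigma}.\tag{4.4}$$
*Consequently $E_\kappa:X_a'\to X_a$ is bounded for $a\in I_\kappa$. For $\kappa\ge1$ and $a=\kappa-\frac12$, its norm is bounded independently of $\kappa$. Also,*
$$\|E_\kappa g\|_i\le C_\kappa\sum_j\min_{a\in\overline{I_\kappa}}e^{-a(i-j)}\,\|g\|_j'.\tag{4.5}$$

*(b) The mode kernel of $2E_\kappa(\sigma)$ is*
$$\sum_{k\in\Sigma,\ \kappa\le k\le\nu}e^{-k\sigma}e_k(y)e_k(y')-\mathbf 1_{\sigma<-|y-y'|}P_\nu(\mu),\qquad c=\cosh\sigma.\tag{4.6}$$
*In particular,*
$$E_\kappa(\sigma)-E_{\kappa+1}(\sigma)=e^{-\kappa\sigma}A_\kappa,\tag{4.7}$$
*where $A_\kappa:L^{q'}(\mathbb D)\to L^q(\mathbb D)$ is bounded. Its mode kernel is $\frac12e_\kappa(y)e_\kappa(y')$ if $\kappa\le\nu$, and zero otherwise.*

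*(c) If $V\in L^{n/2}$ and $a\in I_\kappa$, then $VE_\kappa V:X_a\to X_a'$ is compact.*

*Proof.* (a) For $\kappa-1\le a\le\kappa$, the two fractions in (4.3) are bounded respectively by
$$Ce^{-a\sigma}\big(1+(|\sigma|+|\phi|)^{-1}\big)\qquad\text{and}\qquad e^{-a(\sigma+\rho)}.$$
Now (3.5) and $a\ge-\beta_0>-\beta$ give (4.4).

For the remaining claims, use (4.4) at both endpoints of $I_\kappa$. Apply Young's inequality for large $|\sigma|$ and the Hardy–Littlewood–Sobolev inequality near $\sigma=0$. The latter applies because $1/q'-1/q=1-\beta$.

(b) The function $P_\nu(\mu)$, with $c=\cosh\zeta$, is holomorphic in $|\operatorname{Im}\zeta|<\pi$ and has at most logarithmic singularities on the edges. Integrate
$$\frac1{2\pi i}\,P_\nu(\mu)\,\frac{e^{-\kappa(\zeta+\sigma)}}{1-e^{-(\zeta+\sigma)}}$$
counterclockwise around the rectangle $0<\operatorname{Re}\zeta<T$, $|\operatorname{Im}\zeta|<\pi$, and let $T\to\infty$.

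- The residue at $\zeta=-\sigma$ contributes $\mathbf 1_{\sigma<0}P_\nu(\mu)$, with $c=\cosh\sigma$.
- By (4.1) and $\kappa>-1$, the right side of the rectangle tends to the sum in (4.6).
- The left side gives minus the mode kernel of the second term of (4.3).
- By (3.6), the horizontal sides give minus the mode kernel of the third term.

So the second and third terms together have kernel equal to the sum in (4.6) minus $\mathbf 1_{\sigma<0}P_\nu(\mu)$. By (3.1), the first term has kernel $\mathbf 1_{-|y-y'|<\sigma<0}P_\nu(\mu)$. Adding these proves (4.6).

(c) Approximate $V$ in $L^{n/2}$ by bounded, compactly supported functions. It then suffices to show that $E_\kappa$, cut off on both sides to a compact set $I\times\mathbb K$, is compact on $L^2$.

For $\operatorname{Im}c>0$, the operator $\mathbf 1_{\mathbb K}\mathcal Q(c)\mathbf 1_{\mathbb K}$ is Hilbert–Schmidt. By the first estimate of Proposition 3.1, it extends continuously in norm to real $c$. Thus $\mathbf 1_{\mathbb K}E_\kappa(\sigma)\mathbf 1_{\mathbb K}$ is a locally Bochner integrable function of $\sigma$ with values in the compact operators. Approximate it in $L^1_{\rm loc}$ by finite sums of continuous scalar functions times finite rank operators. Each approximation gives a compact operator on $L^2(I\times\mathbb K)$, and these converge in norm. ∎

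## 5. Absence of radiation, mode by mode

Use the null coordinates $\xi=r-t=e^{s-y}$ and $\eta=r+t=e^{s+y}$. For $v=w_Y$, equation (2.1) becomes
$$v_{\xi\eta}=\frac{\nu(\nu+1)}{(\xi+\eta)^2}v-\frac{g_Y}{4\xi\eta}.\tag{5.1}$$

Call $v\in L^1_{\rm loc}((R,\infty)^2)$ *silent* if two conditions hold. First, $v_{\xi\eta}$ is integrable on all half-strips $I\times(R',\infty)$ and $(R',\infty)\times I$, where $I\Subset(R,\infty)$ and $R'>R$. Second,
$$v_\xi=-\int_\eta^\infty v_{\xi\eta}\,d\eta',\qquad v_\eta=-\int_\xi^\infty v_{\xi\eta}\,d\xi'.\tag{5.2}$$
Each $\phi_k$ is silent, because $k>-1$.

For $R>0$, a *dyadic rectangle* is a set $(2^iR,2^{i+1}R)\times(2^jR,2^{j+1}R)$ with $i,j\ge0$. By Hölder's inequality, on a dyadic rectangle containing the point $(s,y)$,
$$\operatorname{avg}|w_Y|\lesssim e^{\beta|y|}\|w\|_{L^q(|s'-s|<1)},\qquad \operatorname{avg}|g_Y|\lesssim e^{-\beta|y|}\|g\|_{L^{q'}(|s'-s|<1)}.\tag{5.3}$$

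**Lemma 5.1.** *Let $R>0$ and $\mathfrak m=e^{-as+d|y|}$, where $a+d\ge0$ and $d-a<2$. Let $v$ be silent on $(R,\infty)^2$. Suppose that $\operatorname{avg}|v|\lesssim\mathfrak m$ on dyadic rectangles and that $|v_{\xi\eta}|\lesssim r^{-2}(|v|+\mathfrak m)$. Then*
$$|v|+r|\nabla_{t,r}v|\lesssim\mathfrak m .$$

*Proof.* We have $\mathfrak m=\max(\xi,\eta)^{(d-a)/2}\min(\xi,\eta)^{-(a+d)/2}$. The assumptions on $a,d$ give
$$\int_\eta^\infty\frac{\mathfrak m(\xi,\eta')}{(\xi+\eta')^2}\,d\eta'\lesssim\frac{\mathfrak m(\xi,\eta)}r,$$
and the symmetric inequality. By (5.2), on a dyadic rectangle $I\times I'$,
$$\int_I\sup_{\eta\in I'}|v_\xi|\,d\xi+\int_{I'}\sup_{\xi\in I}|v_\eta|\,d\eta\lesssim\mathfrak m .$$
This bounds the oscillation of $v$ on the rectangle, so $|v|\lesssim\mathfrak m$. Using (5.2) again bounds the gradient. ∎

**Lemma 5.2.** *Let $R>0$, and let $v$ be a silent solution of (4.2) on $(R,\infty)^2$ with $\operatorname{avg}|v|\lesssim r^\beta$ on dyadic rectangles. Then $v$ is a linear combination of the $\phi_k$ with $k\in\Sigma$, $k\le\nu$.*

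*Proof.* Lemma 5.1 applies with $\mathfrak m\approx r^\gamma$ for any $\gamma<1$. It gives $|v|+r|\nabla v|\lesssim r^\beta$. Differentiating (5.2) shows that $\partial_tv$ is also a silent solution. By induction, $|\partial_t^jv|\lesssim r^{\beta-j}$.

Choose $j$ with $M=j-\beta>\nu$, and put $z=\partial_t^jv$. Then
$$z=\nu(\nu+1)\int_\xi^\infty\!\!\int_\eta^\infty\frac{z\,d\eta'd\xi'}{(\xi'+\eta')^2}.$$
In the norm $\sup(\xi+\eta)^M|z|$, this integral operator has norm at most $\frac{\nu(\nu+1)}{M(M+1)}<1$. Hence $z=0$, and $v$ is a polynomial in $t$.

Suppose $v\neq0$ has degree $i$ in $t$. Its top coefficient is $O(r^{\beta-i})$ and is a combination of $r^{-\nu}$ and $r^{\nu+1}$. So it is a multiple of $r^{-\nu}$, and $\nu-i>-1$. Subtract a multiple of $\phi_{\nu-i}$ and induct on $i$. ∎

**Lemma 5.3.** *Let $u$ be as in Lemma 2.1. Suppose that $g=g_1+g_2$, with $g_j\in X'_{a_j}$ and $a_j\in I_{\kappa_j}$. Then, on $\Omega_{R_0}$, every mode of $w-E_{\kappa_1}g_1-E_{\kappa_2}g_2$ is a linear combination of the $\phi_k$.*

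*Proof.* Consider any solution of (5.1) with $w\in X_a$, $g\in X_a'$ and $a>-\beta$. On a half-strip, $|y|=s+O(1)$. By (5.3), the integral of $|v_{\xi\eta}|$ over the half-strip is at most
$$C\sum_{i\ge0}\big(e^{(\beta-2-a)i}\|w\|_{X_a}+e^{-(\beta+a)i}\|g\|_{X_a'}\big)<\infty.$$
In particular, silence is preserved under limits in $X_a\times X_a'$.

The modes $v$ of our solution are silent. Indeed, $v_\xi+\int_\eta^\infty v_{\xi\eta}$ depends only on $\xi$. It vanishes because $\|v_\xi\|_{L^2(I\times(T,T+1))}\to0$ as $T\to\infty$, by the nonradiative condition and Hardy's inequality outside a ball. The other identity in (5.2) is symmetric.

The modes of $E_{\kappa_j}g_j$ are silent solutions of (2.1) with source $(g_j)_Y$. By density, it suffices to check this for $(g_j)_Y\in C_c^\infty$. By (3.2), $P_\nu(\mu)$ is the Riemann function of (2.1), since it equals $1$ on $|\sigma|=|y-y'|$. So the last term of (4.6) produces a solution, which vanishes when $s+|y|$ is large. The other terms produce multiples of the $\phi_k$.

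The difference therefore has silent modes that solve (4.2). By (5.3), Lemma 5.2 applies on $(R,\infty)^2$ for every $R>R_0$. The coefficients do not depend on $R$, since the $\phi_k$ are linearly independent. ∎

## 6. The integral equation

We now treat two cases together:

- **(A)** $R_0=0$ and $N\ge3$, with no symmetry.
- **(B)** $R_0>0$, $N\ge4$ and $u$ radial.

Identities and norms involving $w$ are from now on understood on $\Omega_{R_0}$, which contains the set where $V\neq0$.

The symbol $h_\kappa$ means zero in case (A). In case (B) it means some radial function whose mode is a combination of the $\phi_k$ with $\kappa\le k\le m-1$. For $\kappa\ge0$ we have $\|h_\kappa\|_i\lesssim e^{-\kappa i}$. Also $h_\kappa\in X_a$ for $a<\kappa$, because $s$ is bounded below on $\Omega_{R_0}$ in case (B).

For $0\le\kappa\in\Sigma$, consider the property
$$g\in X_a'\ \text{ for some }a\in I_\kappa,\qquad w=E_\kappa g+h_\kappa.\tag{$\mathrm R_\kappa$}$$
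Let $\kappa_0=0$ for odd $N$ and $\kappa_0=\frac12$ for even $N$.

**Proposition 6.1.** *Property $(\mathrm R_{\kappa_0})$ holds.*

*Proof for odd $N$.* Here $-b\in I_0$. By Lemma 5.3, each mode of $w-E_0g$ is a combination of the $\phi_k$ with $k\ge0$. In case (B) this is the claim. In case (A) the difference lies in $X_{-b}$, and its behaviour as $s\to-\infty$ forces every coefficient to vanish.

*Proof for even $N$.* We must exclude the resonances $\phi_{-1/2}$, one for each spherical harmonic.

**Isolating the resonant part.** Choose an integer $s_0$ with $\|V\|_{L^{n/2}(s>s_0)}\le\varepsilon$, where $\varepsilon=\varepsilon(N)$ is small. Put $g_-=\mathbf 1_{s<s_0}g$ and $g_+=\mathbf 1_{s>s_0}g$. Then $g_-\in X'_{-1/4}$, and $g_+\in X_a'$ for all $a\in I_{-1/2}$.

By Lemma 5.3, the modes of $w-E_{1/2}g_--E_{-1/2}g_+$ are combinations of the $\phi_k$. In case (A) this function is in $L^q(s<0)$, so only $k=-\frac12$ occurs. In case (B), collect the other terms in $h_{1/2}$.

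Write $\tilde w=e^{-s/2}w$ and $\tilde g=e^{-s/2}g_+$, and set
$$K(\sigma)=e^{-\sigma/2}\big(\mathbf 1_{\sigma>0}E_{1/2}(\sigma)+\mathbf 1_{\sigma<0}E_{-1/2}(\sigma)\big).$$
By (4.7), on $\{s>s_0\}$ we have
$$\tilde w=\psi+K*\tilde g+e^{-s/2}(E_{1/2}g_-+h_{1/2}),\tag{6.1}$$
where $\psi$ has the following form. Its component along $Y$ is $c_Y(s)\mathbf e_Y$, where
$$\mathbf e_Y=\cosh^{-m}y\;e_{-1/2}(y)Y(\omega),\qquad c_Y'(s)=\tfrac12\langle\tilde g(s),\mathbf e_Y\rangle.\tag{6.2}$$
Here $\langle\cdot,\cdot\rangle$ is the integral over $\mathbb D$, and $\mathbf e_Y\in L^q(\mathbb D)$ because $\beta>\frac12$.

By (4.4), $\|K(\sigma)\|$ is at most $C(1+|\sigma|^{-\beta})$ times $e^{-\sigma}$ for $\sigma>0$, and times $e^{-(\beta_0-1/2)|\sigma|}$ for $\sigma<0$. Put $G_i=\|\tilde g\|_{L^{q'}(s>i)}$. For $i\ge s_0$, (6.1) gives
$$\|\tilde w-\psi\|_{L^q(s>i)}\le C_N\sum_{j=s_0}^ie^{-(i-j)}G_j+C_ue^{-i}.\tag{6.3}$$

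**Positivity.** Since $\tilde w\in L^q$, also $\psi\in L^q(s>s_0)$. Thus $c_Y\in L^q$ and $c_Y'\in L^{q'}$ near $+\infty$, so $c_Y(s)\to0$. By (6.2),
$$\int_i^\infty\langle\tilde g,c_Y\mathbf e_Y\rangle\,ds=-c_Y(i)^2\le0.$$
In case (A), sum over $Y$ using Poisson means on the sphere, which converge in $L^q$. In case (B) there is only one term. In both cases we obtain $\int_{s>i}\tilde g\psi\le0$.

Since $\tilde g=V\tilde w$ on $\{s>s_0\}$, $V\ge0$ and $\frac1{q'}=\frac1n+\frac12$, Hölder's inequality gives
$$G_i^2\le\varepsilon\int_{s>i}V\tilde w^2\le\varepsilon\int_{s>i}\tilde g(\tilde w-\psi)\le\varepsilon G_i\|\tilde w-\psi\|_{L^q(s>i)}.$$
Together with (6.3), this yields
$$e^iG_i\le C_N\varepsilon\sum_{j=s_0}^ie^jG_j+C_u.$$
For small $\varepsilon$, the discrete Gronwall inequality gives $G_i\lesssim e^{-3i/4}$.

**Conclusion.** It follows that $g\in X_0'$, and $0\in I_{1/2}$. Moreover $c_Y(s)=-\frac12\int_s^\infty\langle\tilde g,\mathbf e_Y\rangle$. By (4.7), this says $\psi+K*\tilde g=e^{-s/2}E_{1/2}g_+$. So $w=E_{1/2}g+h_{1/2}$ for $s>s_0$. By Lemma 5.3 the identity holds on all of $\Omega_{R_0}$. ∎

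The next lemma is linear, so it also applies to differences of solutions.

**Lemma 6.2.** *Let $V\in L^{n/2}$ be any potential vanishing outside $\Omega_{R_0}$. Suppose that $w$ and $g=Vw$ satisfy $(\mathrm R_\kappa)$, with exponent $a$.*

*(a) $w\in X_{a'}$ and $g\in X'_{a'}$ for every $a'\in[a,\kappa)$.*

*(b) Suppose also that $e^{\delta s}V\in L^{n/2}$ for some $\delta>0$. Then either $w=0$, or, after possibly increasing $\kappa$, property $(\mathrm R_\kappa)$ holds, $g\in X'_{a''}$ for some $a''\in I_{\kappa+1}$, and*
$$w=e^{-\kappa s}\Psi+E_{\kappa+1}g+h_{\kappa+1}.\tag{6.4}$$
*Here $0\ne\Psi\in L^q(\mathbb D)$. Each mode of $\Psi$ is a multiple of $e_\kappa$, and vanishes if $\nu<\kappa$.*

*Proof.* (a) For large $s_0$, the operator $E_\kappa\mathbf 1_{s>s_0}V$ is a contraction on both $X_a$ and $X_{a'}$. The function $E_\kappa(\mathbf 1_{s<s_0}g)+h_\kappa$ lies in both spaces. So the Neumann series for $w$ converges in both.

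(b) By (a) and the decay of $V$, we have $g\in X_a'\cap X'_{a''}$ for some $a''\in(\kappa,\kappa+1)$. Thus $\int e^{\kappa s}g(s)\,ds$ converges in $L^{q'}(\mathbb D)$. Identity (4.7) gives (6.4), where $\Psi$ is $A_\kappa\int e^{\kappa s}g\,ds$ plus the coefficient of $e^{-\kappa s}$ in $h_\kappa$. If $\Psi=0$, then $(\mathrm R_{\kappa+1})$ holds and we repeat the argument.

Suppose this process never stops. For all large $\kappa$ we then have $w=E_\kappa g\in X_\tau$, where $\tau=\kappa-\frac12$. By Proposition 4.2(a), $\|w\|_{X_\tau}\le C_N\|g\|_{X_\tau'}$.

Assume that $w=0$ for $s>s_1$; this is vacuous if $s_1=\infty$. Let $s_0<s_1$ satisfy $C_N\|V\|_{L^{n/2}(s_0<s<s_1)}\le\frac12$. With $a$ the original exponent,
$$\|w\|_{X_\tau}\le\tfrac12\|w\|_{X_\tau}+C_Ne^{(\tau-a)s_0}\|g\|_{X_a'}.$$
Absorb the first term and let $\tau\to\infty$. This gives $w=0$ for $s>s_0$. The real line splits into finitely many intervals on which $V$ is this small, so $w=0$. ∎

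## 7. Regularity and decay of the potential

In case (A), consider the symmetries $w_\tau=e^{-\tau/2}w(s+\tau,\theta)$ and $w_\tau=w(s,L_\tau\theta)$, where $L_\tau$ is a coordinate rotation or boost. Let $Z$ denote any of their generators.

**Lemma 7.1.** *In case (A), suppose that $w=E_\kappa g\in X_a$ with $a\in I_\kappa$. Then*
$$Zw\in X_a,\qquad Zg=pV\,Zw,\qquad Zw=E_\kappa Zg.$$

*Proof.* The symmetries commute with $E_\kappa$ and with the nonlinearity. Hence $d_\tau=w_\tau-w$ satisfies $g_\tau-g=V_\tau d_\tau$ and $d_\tau=E_\kappa(V_\tau d_\tau)$, where
$$V_\tau=p\int_0^1|e^{-s/2}(w+\vartheta d_\tau)|^{p-1}d\vartheta.$$
Since $e^{-s/2}w\in L^{q_*}$, we have $V_\tau\to pV$ in $L^{n/2}$ as $\tau\to0$.

Suppose that $\|d_\tau\|_{X_a}/|\tau|\to\infty$ along a sequence $\tau\to0$. The quotients $d_\tau/\tau$ converge in distributions, so the unit vectors $z_\tau=d_\tau/\|d_\tau\|_{X_a}$ tend weakly to zero. Put $T=pE_\kappa V$. In $X_a$ we have
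$$z_\tau=Tz_\tau+o(1)=T^2z_\tau+o(1).$$
By Proposition 4.2(c), $T^2$ is compact. So $z_\tau\to0$ strongly, a contradiction.

Thus $d_\tau/\tau$ is bounded in $X_a$, and the conclusions follow by taking weak limits. ∎

**Lemma 7.2.** *Let $a\ge-b$, and suppose that $\|w\|_i\lesssim e^{-ai}$ for $i\ge0$. In case (A), suppose the same for every $Zw$. Then*
$$\|V\|_{L^{n/2}(i<s<i+1)}\lesssim e^{-(p-1)(a+\frac12)i},\qquad i\ge0.\tag{7.1}$$
*In case (B), the radial mode $v$ also satisfies $|v|\lesssim e^{-as+\beta|y|}$ on $\Omega_{R_0}$.*

*Proof.* For (7.1), it suffices to show that $\|w\|_{L^{q_*}(i<s<i+1)}\lesssim e^{-ai}$.

In case (A), the boosts satisfy $\sum_j\omega_jZ_j=\partial_y$. So $w$ and the $Zw$ control $\partial_sw$, $\partial_yw$ and $\nabla_\omega w$ pointwise. Apply the embedding $W^{1,q}\subset L^{q_*}$ on each set $(i,i+1)\times(j,j+1)\times S^{N-1}$, with the product metric. The density $\cosh^{2m}y$ is at least $1$ and is comparable to a constant on each such set. Since $q_*>q$, we can insert this density and sum over $j$.

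In case (B), the radial Sobolev inequality gives $|u|^{p-1}\lesssim r^{-2}$, so $|v_{\xi\eta}|\lesssim r^{-2}|v|$. Lemma 5.1 and (5.3) give the bound on $v$. Equivalently, $|w|\lesssim e^{-as}(\cosh y)^{-2m/q}$. The last factor belongs to $L^{q_*}(\mathbb D)$. ∎

By Proposition 6.1 and Lemmas 6.2(a) and 7.1, the hypotheses of Lemma 7.2 hold for $a$ close to $\kappa_0\ge0$. Therefore
$$e^{\delta s}V\in L^{n/2}\qquad\text{for all small }\delta>0.\tag{7.2}$$

## 8. Proofs of the theorems

### The leading term

Let $u$ be nonzero, in case (A) or (B). By (7.2), Lemma 6.2(b) gives (6.4) with $\Psi\ne0$. Set
$$\lambda=\kappa+\tfrac12\in\Lambda_N,\qquad \Phi(e^s\theta)=e^{-(m+\kappa)s}\Psi(\theta).$$
The function $\Phi$ is homogeneous of degree $1-\frac N2-\lambda$. It solves $\Box\Phi=0$ on $\Omega_0$, since each of its spherical harmonic components does. Its Cauchy data on $\mathbb R^N\setminus\{0\}$ are nonzero, because each $e_\kappa$ is a nonzero solution of a second order ODE.

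The function $g$ lies in spaces $X_a'$ with exponents on both sides of $\kappa$. So $\sum_je^{\kappa j}\|g\|_j'<\infty$, and $(\mathrm R_\kappa)$ with (4.5) gives $\|w\|_i\lesssim e^{-\kappa i}$. In case (A), Lemma 7.1 and (7.2) give the same conclusions for $Zg$ and $Zw$.

Apply Lemma 7.2 with $a=\kappa$. For $i\ge0$ we obtain
$$\|g\|_i'\lesssim e^{-(p\lambda-\frac12)i}.\tag{8.1}$$
Then (4.5) gives
$$\|E_{\kappa+1}g\|_i\lesssim\sum_{j\le i}e^{-(\kappa+1)(i-j)}\|g\|_j'+\sum_{j>i}e^{\kappa(j-i)}\|g\|_j'\lesssim e^{-(\lambda'-\frac12)i}.\tag{8.2}$$
When $p\lambda=\lambda+1$ the first sum produces a factor $1+i$, which explains the exception in the definition of $\lambda'$. In case (A), the bounds (8.1) and (8.2) also hold for $Zg$ and for $ZE_{\kappa+1}g=E_{\kappa+1}Zg$.

### Proof of Theorem 1

For $R\ge1$, put $z_R(t,x)=R^{N/2-1}(u-\Phi)(Rt,Rx)$. By (8.1) and (8.2), on each compact subset of $\Omega_0$,
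$$\|z_R\|_{W^{1,q}}+\|\Box z_R\|_{W^{1,q'}}\lesssim R^{-\lambda'}.$$
Locally in $\mathbb R^n$ we have $W^{1,q}\subset H^1$ and $W^{1,q'}\subset L^2$.

Choose $\chi\in C_c^\infty(\Omega_0)$ equal to $1$ near $\{|t|\le\frac12,\ 1\le|x|\le2\}$. The energy inequality gives
$$\sup_t\|\nabla_{t,x}(\chi z_R)(t)\|_{L^2}\lesssim\|\Box(\chi z_R)\|_{L^2_{t,x}}\lesssim R^{-\lambda'}.$$
Rescaling and summing over dyadic annuli proves (1.1).

This argument also shows that $\Phi$ is continuous in time in the local energy norm. By homogeneity,
$$R^\lambda\mathcal N_R(\Phi,t)=\mathcal N_1(\Phi,t/R)\longrightarrow\mathcal N_1(\Phi,0)\in(0,\infty).$$
Since $\lambda'>\lambda$, the last assertion follows. ∎

### Proof of Theorem 2

Let $w$ and $g$ now correspond to $u-\tilde u$. Subtracting the two integral equations gives $(\mathrm R_{\kappa_0})$. Also $g=Vw$, where $V$ is bounded by a constant times the sum of the two potentials. So $V$ satisfies (7.2).

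If $w\ne0$, Lemma 6.2(b) gives (6.4), and hence a homogeneous free wave $\Phi$ with nonzero Cauchy data. Put
$$z_R(t,x)=R^{m+\kappa}(u-\tilde u)(Rt,Rx).$$
Since $g\in X'_{a''}$ with $a''>\kappa$, as $R\to\infty$ we have $z_R\to\Phi$ in $L^q_{\rm loc}(\Omega_0)$ and $\Box z_R\to0$ in $L^{q'}_{\rm loc}(\Omega_0)$.

For $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$, the functions $t\mapsto\int z_R(t)\varphi\,dx$ therefore converge in $W^{2,1}$ near $t=0$, and hence in $C^1$. So the Cauchy data of $z_R$ converge in distributions to those of $\Phi$. By the hypothesis and Hardy's inequality, they converge to zero. This is a contradiction. ∎

### Proof of Theorem 3

Here $\Psi$ is radial and nonzero, so $\kappa\le m-1$. Lemma 4.1 gives the stated form of $\Phi$. If $R_0=0$, the estimate is Theorem 1.

Let $R_0>0$, and let $z$ be the radial mode of $w-e^{-\kappa s}\Psi$. It is silent. By (6.4), (8.2) and (5.3), on dyadic rectangles
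$$\operatorname{avg}|z|\lesssim e^{-(\lambda'-\frac12)s+\beta|y|}.$$
Lemma 7.2 gives $|v|\lesssim e^{-\kappa s+\beta|y|}$ for the radial mode $v$ of $w$. Hence
$$r^2|z_{\xi\eta}|\lesssim|z|+r^{-\frac{p-1}2}|v|^p\lesssim|z|+e^{-(p\lambda-\frac12)s+d|y|},\qquad d=\tfrac12+p(\beta-\tfrac12).$$
Since $N\ge4$, we have $\beta\le d<2$. Apply Lemma 5.1 with $\mathfrak m=e^{-(\lambda'-\frac12)s+d|y|}$. For $r\ge1+2R_0+2|t|$ it gives the pointwise bound
$$|\nabla_{t,x}(u-\Phi)|\lesssim r^{-\frac N2-\lambda'},$$
which implies (1.1).

Finally, suppose $\lambda=\frac{N-2}2$. Then $\kappa=m-1$ and $\Phi=\ell r^{2-N}$ with $\ell\ne0$. Choose a rescaling $\widetilde W$ of $\pm W$ with the same leading term. Subtract the identities (6.4) for $u$ and for $\widetilde W$. This shows that $u-\widetilde W$ satisfies $(\mathrm R_m)$, with a potential satisfying (7.2). For $\kappa\ge m$, any radial $\Psi$ in Lemma 6.2(b) is zero. That lemma therefore gives $u=\widetilde W$ on $\Omega_{R_0}$. ∎
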